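\documentclass[a4paper]{article}
\usepackage{geometry,amssymb,amsmath,amsthm,enumerate}

\title{Positivication and finite axiomatisability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Set}{\mathbf{Set}}
\newcommand{\BA}{\mathbf{BA}}
\newcommand{\DL}{\mathbf{DL}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\Up}{\mathsf{Up}\,}
\newcommand{\dia}{\Diamond}
\newcommand{\ev}{\mathsf{even}}
\newcommand{\od}{\mathsf{odd}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\maketitle

\begin{abstract}
We show that removing negation from a modal logic can destroy finite axiomatisability, and we determine exactly when this happens for the Lemmon--Scott axioms $\dia^h\Box^ip\to\Box^j\dia^kp$. Apart from the Horn and the degenerate axioms, only $p\to\dia\dia p$ has a positive fragment given by finitely many sequents. Allowing sound rules adds one more case, $p\to\Box\dia\dia p$. All the others, including density and confluence, need infinitely many variables and have no canonical axiomatisation. In contrast, we axiomatise the positive fragment of the provability logic $\GL$ by four sequents, where the known calculus has $\omega$-rules. Finally, we show that the positivication of a finitely presented coalgebraic logic need not be finitely presented, even when the coalgebra functor preserves weak pullbacks.
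\end{abstract}

\section{Introduction}

Modal logics without negation are the natural languages for transition systems whose states are ordered. The starting point of their theory is Dunn's theorem \cite{Dunn}: the negation-free consequences of the basic modal logic $\K$ are generated by a finite calculus $\K^+$. Balan, Kurz and Velebil \cite{BKV} extended the existence of such an axiomatisation, though not its finiteness, to coalgebras for functors preserving weak pullbacks. Dahlqvist and Kurz \cite{DK} then defined the \emph{positivication} $L':\DL\to\DL$ of an arbitrary syntax functor $L:\BA\to\BA$ and proved that completeness transfers to it. The first problem they leave open is how to compute positivications in practice.

In practice a logic is a finite list of axioms, and one would like its positive fragment in the same form. The basic question is therefore how far Dunn's theorem extends: \emph{does a finitely axiomatised modal logic have a finitely axiomatisable positive fragment?} The obvious test is the family of Lemmon--Scott logics
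\[
\Lambda(h,i,j,k)=\K+\dia^h\Box^ip\to\Box^j\dia^kp ,
\]
which covers reflexivity, transitivity, symmetry, seriality, euclideanness, density and confluence. Here there seems to be nothing to do, since the axiom and its dual are already negation-free:
\begin{equation}\label{eq:naive}
\dia^h\Box^ip\vdash\Box^j\dia^kp,\qquad\qquad \dia^j\Box^kp\vdash\Box^h\dia^ip .
\end{equation}
Our main theorem shows that this impression is wrong and gives the complete picture. Write $\Lambda^+$ for the positive fragment of $\Lambda$. Call $(h,i,j,k)$ \emph{Horn} if $i+k\le1$, and \emph{degenerate} if $hj=0$ and $h+i=j+k$. We identify $(h,i,j,k)$ with $(j,k,h,i)$, which defines the same logic.

\begin{theorem}\label{thm:main}
Let $\Lambda=\Lambda(h,i,j,k)$.
\begin{enumerate}[(1)]
\item In the Horn and degenerate cases, $\Lambda^+$ is axiomatised by \eqref{eq:naive}.
\item If the axiom is $p\to\dia\dia p$, then $\Lambda^+$ is axiomatised by one sequent, but not by \eqref{eq:naive}.
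\item If the axiom is $p\to\Box\dia\dia p$, then $\Lambda^+$ is axiomatised by two sound rules, but by no set of sequents in finitely many variables.
\item In all other cases, $\Lambda^+$ is axiomatised by no set of sequents and sound rules in finitely many variables.
\end{enumerate}
In cases (3) and (4), no set of canonical sequents axiomatises $\Lambda^+$.
\end{theorem}

Case (4) includes density $\dia p\to\dia\dia p$ and confluence $\dia\Box p\to\Box\dia p$. Each is a Sahlqvist axiom in one variable, yet not even infinitely many Sahlqvist sequents capture its positive consequences. Conversely, an axiom with a nested implication may cause no trouble. Let $\GL=\K+\Box(\Box p\to p)\to\Box p$.

\begin{theorem}\label{thm:GL}
$\GL^+$ is axiomatised by $\Box p\vdash\Box\Box p$, $\dia\dia p\vdash\dia p$ and
\begin{equation}\label{eq:lob}
\dia p\wedge\Box(q\vee\dia p)\vdash\dia(p\wedge q),\qquad\qquad
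\Box(p\vee q)\vdash\Box p\vee\dia(q\wedge\Box p).
\end{equation}
\end{theorem}

One might hope that the trouble comes from nested modalities, and disappears in the rank 1 setting of \cite{BKV,DK}. It does not.

\begin{theorem}\label{thm:rank1}
There is a functor $T:\Set\to\Set$, preserving finite sets and weak pullbacks, whose boolean logic $L$ is presented by three binary operations and finitely many equations, but whose positivication $L'$ has no presentation by operations of bounded arity.
\end{theorem}

Section \ref{sec:finite} contains the finite axiomatisations, Section \ref{sec:infinite} the negative parts of Theorem \ref{thm:main}, and Section \ref{sec:rank1} the proof of Theorem \ref{thm:rank1}.

\medskip
\textbf{Related work.} Dunn \cite{Dunn} noted that his theorem extends to standard Horn logics such as $\mathbf{S4}$ and $\mathbf{S5}$, and de Groot \cite{dG} treated monotone modal logic. The Sahlqvist theory of \cite{CJ99,GNV} makes \eqref{eq:naive} complete for a class of the \emph{ordered} frames introduced in \cite{CJ97}. It does not say whether \eqref{eq:naive} yields the positive fragment of the boolean logic. Completeness in the smaller language $\top,\wedge,\dia$ is studied in \cite{KKTWZ}. Tanaka \cite{Tanaka} recently gave the first calculus for $\GL^+$, using two rules with infinitely many premises. We know of no earlier example of a finitely axiomatisable normal modal logic whose positive fragment, in Dunn's sense, is not finitely axiomatisable.

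Colouring arguments against finite axiomatisability appear in modal logic in the work of Hughes \cite{Hughes}, and our argument against canonical axioms is that of Hodkinson and Venema \cite{HV}. The closest construction to ours is in Kikot's dichotomy theorem \cite{Kikot}, which also saturates a finite diagram and replaces one of its edges by a graph. The logics in these three papers fail to be finitely axiomatisable already with negation. Ours have a single boolean axiom, so the obstruction has to come from the order.

\section{A toolkit for positive fragments}

\subsection{Sequents and rules}

\emph{Positive formulas} are built from variables by $\top,\bot,\wedge,\vee,\Box,\dia$. A \emph{sequent} is a pair $\phi\vdash\psi$ of positive formulas, and $\Lambda^+=\{\phi\vdash\psi\mid(\phi\to\psi)\in\Lambda\}$. A \emph{positive modal algebra} is a bounded distributive lattice with an operation $\Box$ preserving finite meets and an operation $\dia$ preserving finite joins, such that
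\[
\Box a\wedge\dia b\le\dia(a\wedge b),\qquad\qquad\Box(a\vee b)\le\Box a\vee\dia b .
\]
Dunn's calculus $\K^+$ is the inequational logic of these algebras.

A \emph{rule} has finitely many sequents as premises and one as conclusion. Sequents count as rules without premises. A rule is \emph{sound} for $\Lambda$ if, in every Kripke model on a $\Lambda$-frame, the conclusion holds everywhere whenever the premises do. A set $\Delta$ of sound rules \emph{axiomatises} $\Lambda^+$ if $\K^+$ together with all substitution instances of $\Delta$ derives exactly $\Lambda^+$. An algebra validating $\Delta$ validates every derivable sequent. The Lindenbaum algebra of the calculus validates $\Delta$ and refutes every underivable sequent.

\subsection{Ordered frames}

An \emph{ordered frame} is a poset $X$ with a relation $R$ such that, whenever $x\le x'$, each point of $R[x]$ is below a point of $R[x']$ and each point of $R[x']$ is above a point of $R[x]$. Its upsets form a positive modal algebra $\Up X$ under the usual Kripke operations. Let $\overline R[x]$ be the convex hull of $R[x]$. Then $(X,\overline R)$ is a coalgebra for the posetification of the powerset functor, and $\overline R$ induces the same operations on upsets as $R$.

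The \emph{canonical frame} of a positive modal algebra $A$ is its Priestley space of prime filters, with $xRy$ iff $\Box^{-1}x\subseteq y\subseteq\dia^{-1}x$. It is an ordered frame, each $R[x]$ is closed, and $A$ is isomorphic to its algebra of clopen upsets \cite{Dunn,CJ99}. The algebra of all its upsets is the \emph{canonical extension} of $A$. A sequent is \emph{canonical} if its validity is preserved by canonical extensions. Sahlqvist sequents are canonical \cite{GNV}.

We use two standard facts about Priestley spaces. Each point of a closed set lies between a minimal and a maximal point of that set. And if $D,U$ are closed and no point of $D$ is below a point of $U$, then some clopen upset contains $D$ and misses $U$; we call this \emph{separation}.

In a Kripke model $(X,R)$, write $w\sqsubseteq w'$ if every positive formula true at $w$ is true at $w'$. Call a pair $(x,w)$ \emph{harmless} if $w_1\sqsubseteq w\sqsubseteq w_2$ for some $w_1,w_2\in R[x]$.

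\begin{lemma}\label{lem:harmless}
Let $S\subseteq X$ be closed under $R$, and let $R'$ be a relation on $S$ which contains $R|_S$ and consists of harmless pairs. Then each point of $S$ satisfies the same positive formulas in $(S,R')$ as in $(X,R)$.
\end{lemma}
\begin{proof}
By induction on formulas. If a formula holds at a new successor $w$ then it holds at $w_2$, and if it fails at $w$ then it fails at $w_1$.
\end{proof}

\subsection{Forks and bridges}

Fix $(h,i,j,k)$. By symmetry we assume throughout that $i\le k$, and that $h\le j$ if $i=k$. Paths may repeat points. A pair $(y,z)$ in a frame is \emph{forked} if $xR^hy$ and $xR^jz$ for some $x$. A \emph{bridge} for $(y,z)$ consists of two paths, its \emph{legs}, of length $i$ from $y$ and of length $k$ from $z$, with a common endpoint, its \emph{apex}. For $i=0$ this is just a path of length $k$ from $z$ to $y$.

By the Lemmon--Scott theorem \cite{LS}, a frame validates $\Lambda(h,i,j,k)$ iff every forked pair has a bridge, and every $\Lambda(h,i,j,k)$-consistent set of formulas is satisfiable on such a frame.

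\section{Finite positivications}\label{sec:finite}

In each proof of this section, $(X,R)$ is the canonical frame of the Lindenbaum algebra of the proposed calculus, with its canonical valuation. It refutes every underivable sequent.

\subsection{Positivication of Horn and degenerate axioms}

\begin{proposition}\label{prop:horn}
In the Horn and degenerate cases, \eqref{eq:naive} axiomatises $\Lambda^+$.
\end{proposition}
\begin{proof}
We show that $X$ is a $\Lambda$-frame. Let $xR^hy$ and $xR^jz$.

In the Horn case $i=0$ and $k\le1$. By \eqref{eq:naive} at $x$, $a\in y$ implies $\dia^ka\in z$, and $\Box^ka\in z$ implies $a\in y$. This says that $z=y$ if $k=0$, and that $zRy$ if $k=1$.

In the degenerate case $j=0$ and $k=h+i$. The second sequent gives $\top\vdash\Box^h\dia^i\top$. So $yR^iw$ for some $w$, and then $zR^kw$ since $z=x$.
\end{proof}

\subsection{Positivication of $p\to\dia\dia p$}

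\begin{proposition}\label{prop:two}
The positive fragment of $\K+p\to\dia\dia p$ is axiomatised by
\begin{equation}\label{eq:two}
d\wedge\Box(g\vee\Box a)\vdash a\vee\dia(g\wedge\dia d),
\end{equation}
and this sequent is not derivable from \eqref{eq:naive}.
\end{proposition}
\begin{proof}
For soundness, let $xRyRx$, where $x$ satisfies the left-hand side but not $a$. Then $y$ refutes $\Box a$, so it satisfies $g\wedge\dia d$.

For completeness, fix $x\in X$ and consider the closed sets
\[
D=\{y\in R[x]\mid\Box^{-1}y\subseteq x\},\qquad U=\{y\in R[x]\mid x\subseteq\dia^{-1}y\}.
\]
Suppose that a clopen upset $g$ contains $D$ and misses $U$. By compactness there is $a\notin x$ such that $\Box a$ holds throughout $R[x]\setminus g$, and $d\in x$ such that $\dia d$ fails throughout $R[x]\cap g$. This contradicts \eqref{eq:two}. By separation, there are therefore $y_1\in D$ and $y_2\in U$ with $y_1\subseteq y_2$.

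For each $x$, add a new successor $x^*$ of $x$, which satisfies the same variables as $y_1$ and has successors $R[y_1]\cup\{x\}$. Every point now lies on a cycle of length two. By simultaneous induction on positive $\phi$, the truth of $\phi$ at old points is unchanged, and
\[
\phi\in y_1\ \Rightarrow\ x^*\models\phi\ \Rightarrow\ \phi\in y_2 .
\]
The modal steps at $x^*$ use $\Box^{-1}y_1\subseteq x\subseteq\dia^{-1}y_2$. Those at $x$ use the displayed implications, as in Lemma \ref{lem:harmless}. So the new model still refutes every underivable sequent.

For the last claim, take a chain $x^-<x^0<x^+$ and two further points $y_-,y_+$, incomparable with all others. Let each $x^s$ see $y_-$ and $y_+$, and let $y_\pm$ see only $x^\pm$. This ordered frame validates $p\vdash\dia\dia p$ and $\Box\Box p\vdash p$. It refutes \eqref{eq:two} at $x^0$ for $d=\{x^0,x^+\}$, $a=\{x^+\}$ and $g=\{y_-\}$.
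\end{proof}

\subsection{Positivication of $p\to\Box\dia\dia p$}

\begin{proposition}\label{prop:three}
The positive fragment of $\K+p\to\Box\dia\dia p$ is axiomatised by the rules
\[
\frac{b\wedge\dia d\vdash c\vee\Box a}{d\wedge\dia(g\wedge\Box b)\vdash a\vee\dia(g\wedge\dia c)}
\qquad\qquad
\frac{b\wedge\dia d\vdash c\vee\Box a}{d\wedge\Box(g\vee\Box b)\vdash a\vee\Box(g\vee\dia c)}\ .
\]
\end{proposition}
\begin{proof}
The frame condition says that every edge $xRz$ lies on a triangle $xRzRtRx$. Suppose the premise holds everywhere, $x$ satisfies $d$ but not $a$, and $z\in R[x]$ satisfies $\Box b$. Then $t$ satisfies $b\wedge\dia d$ but not $\Box a$, so $z$ satisfies $\dia c$. Hence both rules are sound.

Now let $xRz$ be an edge of $X$ lying on no triangle. By the prime filter theorem there are $a\notin x$, $d\in x$, $\Box b\in z$ and $\dia c\notin z$ with $b\wedge\dia d\le c\vee\Box a$. For each $g\in z$, the first rule gives $\dia(g\wedge\dia c)\in x$. By compactness some point of $R[x]$ contains $z\cup\{\dia c\}$, so $z$ is not maximal in $R[x]$. For each $g\notin z$, the second rule gives $\Box(g\vee\Box b)\notin x$. By compactness some point of $R[x]$ is contained in $z\setminus\{\Box b\}$, so $z$ is not minimal either.

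Deleting all edges which lie on no triangle therefore leaves the convex hull of each $R[x]$ unchanged. This preserves the truth of positive formulas and produces a frame for the logic.
\end{proof}

\subsection{Positivication of L\"ob's axiom}

\begin{proof}[Proof of Theorem \ref{thm:GL}]
Recall that $\GL$ is the logic of finite transitive irreflexive models, which we call $\GL$-models. For the soundness of \eqref{eq:lob}, consider a last successor satisfying $p$, respectively refuting $p$.

The frame $X$ is transitive, as in Proposition \ref{prop:horn}. By separation, \eqref{eq:lob} gives:
\begin{enumerate}[(i)]
\item if $\dia b\in x$, there are $u\subseteq v$ in $R[x]$ with $\dia b\notin u$ and $b\in v$;
\item if $\Box c\notin x$, there are $u\subseteq v$ in $R[x]$ with $c\notin u$ and $\Box c\in v$.
\end{enumerate}
Indeed, a clopen upset $q$ containing all candidates for $u$ and no candidate for $v$ would refute the corresponding sequent at $x$.

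Fix a finite subformula-closed set $\Sigma$ of positive formulas. For $x\in X$ and a possibly empty $\GL$-model $M$, put
\begin{align*}
D(x)&=\{b\mid\dia b\in\Sigma\cap x\},& D(M)&=\{b\mid\dia b\in\Sigma,\ b\text{ holds somewhere in }M\},\\
U(x)&=\{c\mid\Box c\in\Sigma\setminus x\},& U(M)&=\{c\mid\Box c\in\Sigma,\ c\text{ fails somewhere in }M\}.
\end{align*}
It suffices to show that each $x$ agrees on $\Sigma$ with the root of a $\GL$-model. We use induction on $|D(x)|+|U(x)|$.

Call $M$ \emph{bounded} if $D(M)\subseteq D(x)$ and $U(M)\subseteq U(x)$. Bounded models are closed under finite disjoint unions, so we may fix one, $M$, for which both sets are largest. If $xRy$ then $D(y)\subseteq D(x)$ and $U(y)\subseteq U(x)$. Call $y$ \emph{small} if one of these inclusions is strict. The model which the induction hypothesis provides for a small $y$ is bounded. Hence for small $y$ we have $D(y)\subseteq D(M)$, $U(y)\subseteq U(M)$, $D(x)\cap y\subseteq D(M)$ and $U(x)\setminus y\subseteq U(M)$.

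Suppose that $D(M)\ne D(x)$. Let $b$ be a shortest formula in $D(x)\setminus D(M)$, and take $u\subseteq v$ as in (i). Then $u$ is small, since $b\notin D(u)$, and $v$ is not, since $b\in v$. Therefore
\[
U(x)=U(v)\subseteq U(u)\subseteq U(M)\subseteq U(x),\qquad D(u)\subseteq D(M)\subseteq D(x)=D(v).
\]
Add to $M$ a root $r$ which sees all of $M$ and satisfies the same variables as $v$. By the displayed inclusions, every formula of $\Sigma$ true at $u$ is true at $r$, and every one true at $r$ is true at $v$. As $u,v\in R[x]$, the enlarged model is bounded. Moreover $r$ and $v$ agree on all $\Box$-formulas of $\Sigma$ and, by the choice of $b$, on all $\dia$-subformulas of $b$. So $b$ holds at $r$, contradicting the choice of $M$.

Thus $D(M)=D(x)$. The order-dual argument, using (ii) and the variables of $u$, gives $U(M)=U(x)$. Adding to $M$ a root with the variables of $x$ completes the induction.
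\end{proof}

\section{Infinite positivications}\label{sec:infinite}

Throughout this section $\Lambda=\Lambda(h,i,j,k)$ falls under case (3) or (4) of Theorem \ref{thm:main}. We call (3) the \emph{triangle case}.

The idea is as follows. Each vertex $u$ of a graph gives a chain $m_u^-<m_u^0<m_u^+$, and each arc $uv$ gives a point $e^0_{uv}$ which sees $m_u^+$ and $m_v^-$. The rest of the frame is arranged so that $\Lambda$ demands an edge from some $e^0_{uv}$ to $m_u^0$. There is none. But if a valuation does not tell $u$ from $v$, this edge is harmless and can be added. To expose the defect, a valuation must colour the graph.

\subsection{Skeletons}

We first define a finite frame $B$. It contains an edge $e\to m$, and each of its other edges has one of four \emph{types}: parallel, narrow, wide or splitting. Some pairs of nodes are \emph{protected}. When $i=k$, the reverse of a protected pair is also protected.

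Start with a tree consisting of a path of length $h$ from $x$ to $y$ and a path of length $j$ from $x$ to $z$, sharing only $x$. Add two new nodes and the edge $e\to m$. Then continue according to the following cases, using new nodes for new branches and for the interiors of new paths. A branch of length $0$ ends where it starts. All edges of the tree, including its extensions, are parallel, and its root is called $o$.

\begin{enumerate}[(A)]
\item $i\ge1$, $k\ge2$. Add paths of narrow edges, of length $i$ from $y$ to $m$ and of length $k-1$ from $z$ to $e$. Protect $(y,z)$.
\item $i=k=1$, so $j\ge1$. Let $x'$ be the successor of $x$ on the path to $z$, and extend the tree by a branch of length $h$ from $x'$ to a node $y'$. Add narrow edges $y\to e$ and $y'\to m$, and a wide edge $z\to e$. Protect $(y,z)$ and $(y',e)$.
\item $i=0$, $k\ge3$. Add a path of $k-2$ narrow edges from $z$ to $e$, and a splitting edge $m\to y$. Protect $(y,z)$.
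\item $i=0$, $k=2$. Define a node $z'$ as follows.
\begin{itemize}
\item If $h\ge1$, extend the tree backwards by a path of length $h$ from $o$ to $x$. Let $x'$ be the node $h-1$ steps before $z$, and add a branch of length $j$ from $x'$ to $z'$.
\item If $h=0$ and $j\ge2$, add a branch of length $j-1$ from $x=y$ to $z'$.
\item In the triangle case $h=0$, $j=1$, add a new node $z'$ and a narrow edge $m\to z'$.
\end{itemize}
Add a wide edge $z\to m$, a splitting edge $m\to y$ and a parallel edge $z'\to e$. Protect $(y,z)$ and $(m,z')$.
\end{enumerate}

Each protected pair has an evident bridge made of the edges added to the tree. We call it the \emph{intended} bridge.

\begin{lemma}\label{lem:base}
The frame $B$ has the following property.
\begin{itemize}
\item[$(\dagger)$] Let $(c,d)$ be protected and $0\le n\le i$. If paths of length $i-n$ from $c$ and $k-n$ from $d$ have a common endpoint, then $n=0$ and they form the intended bridge.
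\end{itemize}
\end{lemma}
\begin{proof}
(A) Here $B$ consists of two paths from $x$ to $m$, of lengths $h+i$ and $j+k$, which share only their ends. Prolong the two given paths backwards to $x$. If the results coincide, then $hj=0$ and $h+i=j+k$, which is excluded. So they are the two paths from $x$ to $m$, and counting edges gives the claim.

(B) We have $y\ne z$ and $y'\ne e$. The only common successors are $e$ and $m$ respectively.

(C) If $h=0$ then $B$ is a cycle. If $h\ge1$, a second path from $z$ to $y$ exists only when $j=0$, and its length is then $h\ne k$.

(D) A second path of length two from $z$ to $y$ would lie in the tree. A second one from $z'$ to $m$ would begin with an edge $z'\to z$. Either forces $(h,j)=(2,0)$, which is degenerate.
\end{proof}

Next we bridge all the remaining pairs, without creating new bridges for the protected ones.

\begin{lemma}\label{lem:skeleton}
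There is a finite frame $Y$, containing $B$ as an induced subframe, such that:
\begin{enumerate}[(a)]
\item every unprotected pair of nodes of $Y$ has a bridge whose nodes, apart from the starting nodes of its two legs (and the apex, if $i=0$), lie outside $B$;
\item the only bridge for a protected pair is the intended one;
\item if $i\ge1$, no edge leads from $Y\setminus B$ to $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
We claim that $(\dagger)$ survives the addition of a bridge with fresh nodes for an unprotected pair. Consider paths as in $(\dagger)$ which use a fresh node. If $i=0$, the path of length $k$ must run through the whole new bridge, so it is that bridge and the pair was protected.

If $i\ge1$, no edge leads from a fresh node to an old one. So the common endpoint is fresh, and each path ends with a non-empty initial piece of a new leg. If they use the same leg, removing this common piece contradicts $(\dagger)$ in the old frame. If not, they traverse both legs completely. This accounts for $i+k$ edges, so the two paths are the two legs, and again the pair was protected. This proves the claim.

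By iteration we obtain a countable frame $Y_\infty$ satisfying (a)--(c). Identify two nodes outside $B$ if they belong to the same sets $R^n[b]$ and $(R^{-1})^n[b]$, for $b\in B$ and $n\le k$. Let $Y$ be the finite quotient, with the image relation. It inherits (a) and (c). By induction on $n$, a node belongs to one of these sets in $Y_\infty$ iff its class belongs to the corresponding set in $Y$. So the apex of a bridge in $Y$ for a protected pair comes from an apex in $Y_\infty$, and hence lies in $B$. For the same reason every other node of that bridge then comes from a bridge in $Y_\infty$, and lies in $B$. This gives (b).
\end{proof}

We call $Y$ the \emph{skeleton}, and declare all its edges outside $B$ to be wide.

\subsection{The ordered frame of a graph}

A \emph{graph} $\Gamma$ is a non-empty set of vertices with a symmetric irreflexive set of arcs and no isolated vertex. The ordered frame $\widehat X(\Gamma)$ has points $c^s_\alpha$, where $c\in Y$ and $s\in\{-,0,+\}$. The index $\alpha$ is a vertex if $c=m$, an arc if $c=e$, and is absent otherwise. We say that $c^s_\alpha$ lies \emph{over} $c$ and has \emph{sign} $s$. The order is the disjoint union of the chains $c^-_\alpha<c^0_\alpha<c^+_\alpha$, which we call \emph{columns}.

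For each edge $c\to d$ of $Y$ other than $e\to m$, the point $c^s_\alpha$ sees all points over $d$ whose sign is listed in the following table.
\[
\begin{array}{l|ccc}
 & s=- & s=0 & s=+\\\hline
\text{parallel} & - & 0 & +\\
\text{narrow} & 0 & 0 & 0\\
\text{wide} & -,+ & -,+ & -,+\\
\text{splitting} & - & -,+ & +
\end{array}
\]
Over $e\to m$ we put
\[
e^-_{uv}\to m_u^+,\,m_v^-,\,m_u^-\qquad\quad
e^0_{uv}\to m_u^+,\,m_v^-\qquad\quad
e^+_{uv}\to m_u^+,\,m_v^-,\,m_v^+ .
\]
By inspection this is an ordered frame, and all points of a column see the same columns.

Put $X(\Gamma)=\widehat X(\Gamma)$, except in the triangle case, where we omit the points $m^0_u$. No edge leads to these points in case (D), so $X(\Gamma)$ is always a generated subframe of $\widehat X(\Gamma)$.

\subsection{Few variables do not see the defect}

\begin{proposition}\label{prop:valid}
Let $\Gamma$ have chromatic number greater than $4^n$. Then $\Up X(\Gamma)$ validates all sequents of $\Lambda^+$ in $n$ variables. Outside the triangle case it validates all sound rules in $n$ variables.
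\end{proposition}
\begin{proof}
Upsets of $X(\Gamma)$ extend to upsets of $\widehat X(\Gamma)$, so fix a valuation of $n$ variables in $\Up\widehat X(\Gamma)$. An upset meets a column in one of four ways. Hence there is an arc $uv$ such that $m^s_u$ and $m^s_v$ satisfy the same variables for each $s$. They also have the same successors, so $m_v^-\sqsubseteq m_u^0\sqsubseteq m_u^+$. Thus
\[
R^*=\overline R\cup\{(e^0_{uv},m^0_u)\}
\]
consists of harmless pairs. We cover $X(\Gamma)$ by $\Lambda$-frames $(S,R')$, where $S\subseteq\widehat X(\Gamma)$ is closed under $R$ and $R|_S\subseteq R'\subseteq R^*$. By Lemma \ref{lem:harmless} this proves the claim for sequents. When $X(\Gamma)=\widehat X(\Gamma)$ it proves the claim for rules too, since premises true throughout $X(\Gamma)$ are then true throughout each $(S,R')$.

Over a wide edge, $\overline R$ relates all points. Each $S$ below contains all points of sign $+$, and each $R'$ agrees on $S$ with $R^*$ over the edges outside $B$. By Lemma \ref{lem:skeleton}(a), only pairs of points over protected pairs need attention.

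(A) and (C). Take all points and $R'=R^*$. For every pair over $(y,z)$, the intended bridge lifts to one through the edge $e^0_{uv}\to m^0_u$. In (C) we use that $m_u^0$ sees every point over $y$ under $\overline R$.

(B). Take all points. Let $R'$ be $R^*$ without the edges $z^s\to e^0_f$ for arcs $f\ne uv$; these edges are not in $R$. Pairs over $(y,z)$ have the common successor $e^0_{uv}$. The points over $y'$ see every $m^0_w$, while $e^0_{uv}$ and each $e^\pm_f$ see some $m^0_w$.

This leaves the pairs consisting of a point over $y'$ and some $e^0_f$ with $f\ne uv$. We show that they are not forked, in either order. By Lemma \ref{lem:skeleton}(c), paths to these two points from a common ancestor lie over $B$. The path to $e^0_f$ is non-empty, and its last edge lies over $y\to e$. The only common ancestor of $y$ and $y'$ is $x$. So both paths have length $h+1$, whereas a fork needs one of length $h$.

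(D). We use the restrictions of $R^*$ to two sets. The set $S_1$ consists of all points except the $m^0_w$ with $w\ne u$. Pairs over $(y,z)$ have the bridges $z^s\to m^0_u\to y^t$. For pairs over $(m,z')$, choose a neighbour $w'$ of each vertex $w$. The point $z'^s$ reaches $m_w^+$ through $e^s_{ww'}$ and $m_w^-$ through $e^s_{w'w}$. It reaches $m^0_u$ through $e^-_{uv}$, $e^0_{uv}$ or $e^+_{vu}$, according to $s$.

In the triangle case $S_1\supseteq X(\Gamma)$ and we are done. Otherwise let $S_2$ consist of all points of sign $\pm$ and all the $m^0_w$. It is closed under $R$, because $Y$ has no narrow edge and all edges leaving $m$ are wide or splitting. Pairs over $(y,z)$ have the bridges $z^s\to m^t_u\to y^t$. Pairs over $(m,z')$ have the bridges $z'^-\to e^-_{ww'}\to m_w^t$ and $z'^+\to e^+_{w'w}\to m_w^t$. Together $S_1$ and $S_2$ cover $X(\Gamma)$.
\end{proof}

\subsection{Many variables do}

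\begin{proposition}\label{prop:refute}
For every finite graph $\Gamma$, the algebra $\Up X(\Gamma)$ refutes a sequent of $\Lambda^+$.
\end{proposition}
\begin{proof}
Take one variable for each upset of $X(\Gamma)$, interpreted by that upset, and suppose that no sequent of $\Lambda^+$ fails at $o^0$. The positive formulas true at $o^0$, together with the negations of those false there, are then $\Lambda$-consistent. So there is a model $M$ on a $\Lambda$-frame, generated by a point $\mathbf o$ which satisfies the same positive formulas as $o^0$. Prefixing $\Box^n$ or $\dia^n$, we see that a positive formula which is true everywhere, or false everywhere, in $X(\Gamma)$ is so in $M$.

A column $C$ and its complement are both upsets. Let $q_C$ and $\bar q_C$ be their variables. It follows that each point of $M$ satisfies exactly one $q_C$, which we call its column, and that $\bar q_C$ is equivalent to $\neg q_C$ in $M$. If $C$ sees exactly the columns $C_1,\dots,C_l$, then
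\[
\bar q_C\vee\bigl(\Box(q_{C_1}\vee\dots\vee q_{C_l})\wedge\dia q_{C_1}\wedge\dots\wedge\dia q_{C_l}\bigr)
\]
is true everywhere. So sending a point to the node below its column is a bounded morphism $M\to Y$. By Lemma \ref{lem:skeleton}(b), a bridge in $M$ for a pair over a protected pair lies over the intended bridge.

Consider a path in $M$ from $\mathbf o$ to $\mathbf w$ which visits, after $\mathbf o$, the columns $C_1,\dots,C_n$. Some path in $X(\Gamma)$ from $o^0$ visits the same columns. If all such paths end at the same point $\xi$, we say that the given path \emph{pins} $\mathbf w$ to $\xi$. In that case $\mathbf w$ and $\xi$ satisfy the same variables $p$. Indeed, of the formulas
\[
\Box(\bar q_{C_1}\vee\cdots\Box(\bar q_{C_n}\vee p)\cdots),\qquad
\dia(q_{C_1}\wedge\cdots\dia(q_{C_n}\wedge p)\cdots),
\]
the first is true at $o^0$ if $\xi\models p$, and the second is false at $o^0$ otherwise. Consequently \emph{no point is pinned to two different signs}. The definition of $X(\Gamma)$ gives the following ways of pinning.
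\begin{itemize}
\item The empty path pins $\mathbf o$ to sign $0$, and a parallel edge preserves a pinned sign.
\item A path ending in a narrow edge pins to sign $0$.
\item An edge over $e\to m$ turns a pinned sign $0$ into a pinned non-zero sign, since $\Gamma$ has no loops.
\item A splitting edge preserves a pinned non-zero sign.
\end{itemize}
Lift the tree of $B$ to $M$, starting at $\mathbf o$, and write $\mathbf c$ for the lift of $c$. All these points are pinned to $0$. The pair $(\mathbf y,\mathbf z)$ is forked, so it has a bridge. In each case we find a point pinned to two different signs.

(A) The apex is pinned to $0$ along the first leg, and to a non-zero sign along the second.

(B) The apex $\mathbf e$ is pinned to $0$ through $\mathbf y$. Since $\mathbf z\to\mathbf e$, the pair $(\mathbf y',\mathbf e)$ is forked at $\mathbf x'$. The apex of its bridge is pinned to $0$ through $\mathbf y'$, and to a non-zero sign through $\mathbf e$.

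(C) The bridge ends with $\mathbf e\to\mathbf m\to\mathbf y$, where $\mathbf e$ is pinned to $0$. So it pins $\mathbf y$ to a non-zero sign.

(D) The bridge is $\mathbf z\to\mathbf m\to\mathbf y$. In the triangle case let $\mathbf z'$ be a successor of $\mathbf m$ over $z'$; it too is pinned to $0$. The pair $(\mathbf m,\mathbf z')$ is forked, at $\mathbf x'$ if $h\ge1$ and at $\mathbf m$ if $h=0$. So it has a bridge $\mathbf z'\to\mathbf e\to\mathbf m$. This pins $\mathbf e$ to $0$, and then $\mathbf m$ and $\mathbf y$ to a non-zero sign.
\end{proof}

\subsection{The classification}

We use the following theorem of Hodkinson and Venema \cite{HV}. For every $N$ there are finite graphs $\Gamma_0,\Gamma_1,\dots$, all of chromatic number greater than $N$, and surjective bounded morphisms $\Gamma_{l+1}\to\Gamma_l$, such that $\Gamma_l$ has no odd cycle of length at most $l$. Bounded morphisms preserve and reflect isolated vertices, so these can be discarded.

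\begin{proof}[Proof of Theorem \ref{thm:main}]
Propositions \ref{prop:horn}--\ref{prop:three} give (1), (2) and the first half of (3).

Let $\Delta$ be a set of sequents of $\Lambda^+$, or in case (4) of sound rules, in $n$ variables. Let $\Gamma$ be the complete graph on $4^n+1$ vertices. By Propositions \ref{prop:valid} and \ref{prop:refute}, $\Up X(\Gamma)$ validates $\Delta$ but not $\Lambda^+$. This proves (3) and (4).

For the last claim, note that a graph homomorphism $\Gamma'\to\Gamma$ which is surjective on vertices and arcs induces a surjective monotone bounded morphism $X(\Gamma')\to X(\Gamma)$. It therefore induces an embedding $\Up X(\Gamma)\to\Up X(\Gamma')$. Let $K_2$ be the graph with two vertices, and let $\sigma\in\Lambda^+$ be refuted in $\Up X(K_2)$. Suppose that $\sigma$ is derivable from canonical sequents of $\Lambda^+$. Then it is derivable from a finite set $\Delta$ of them, in $n$ variables say. Take the graphs $\Gamma_l$ for $N=4^n$, and let $\Gamma_\infty$ be their inverse limit. Its projections are surjective on vertices and arcs.

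As the inverse limit of the finite posets $X(\Gamma_l)$, the frame $X(\Gamma_\infty)$ is a Priestley space. Its algebra $A$ of clopen upsets is the union of the chain of subalgebras $\Up X(\Gamma_l)$. So $A$ validates $\Delta$, by Proposition \ref{prop:valid}. Each successor set $R[\xi]$ in $X(\Gamma_\infty)$ is closed, so by separation the canonical relation of $A$ is $\overline R$. The canonical extension of $A$ is thus $\Up X(\Gamma_\infty)$, which must validate $\Delta$ and hence $\sigma$. But $\Gamma_\infty$ has no odd cycles, so it maps onto $K_2$. Hence $\Up X(K_2)$ embeds in $\Up X(\Gamma_\infty)$, a contradiction.
\end{proof}

\begin{corollary}
Boolean negation is conservative over $\K^+$ with the sequents \eqref{eq:naive} exactly in the Horn and degenerate cases. In case (4), the class of positive subreducts of $\Lambda$-algebras is not finitely axiomatisable in first-order logic.
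\end{corollary}
\begin{proof}
The first claim is immediate. For the second, the subreducts form a quasivariety. As $\Lambda$ is canonical, this quasivariety is defined by the sound rules. If it were finitely axiomatisable, then by compactness finitely many sound rules would define it, and these would axiomatise $\Lambda^+$.
\end{proof}

\begin{remark}
In cases (A), (C) and (D), the frames in the proof of Proposition \ref{prop:valid} have bridges for \emph{all} pairs. The negative results then hold for every normal logic between $\Lambda$ and the logic of such frames. For instance, they hold for every logic which contains density and is valid on all frames where $R^2$ is the universal relation.
\end{remark}

\section{Positivication of finitely presented functors}\label{sec:rank1}

We recall what we need from \cite[Sections 3 and 4.1]{DK}. Let $T:\Set\to\Set$ preserve finite sets and weak pullbacks, and let $X$ be a poset. A \emph{coupling} of $s,t\in TX$ is an element of $T(\le)$ with projections $s$ and $t$. The existence of a coupling is a preorder on $TX$, and the posetification $T'X$ is the associated poset. If $L:\BA\to\BA$ is finitary and dual to $T$ on finite algebras, then its positivication satisfies $L'(\Up X)\cong\Up T'X$, naturally in finite posets $X$. By \cite[Thm 6.20]{BKV}, $L'$ has a presentation by monotone operations and equations. Theorem \ref{thm:rank1} says that this presentation may have to be infinite even if that of $L$ is finite.

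\begin{proof}[Proof of Theorem \ref{thm:rank1}]
Let $Q=\{0,\ev,\od\}$ be the quotient of the monoid $(\mathbb N,+)$ which identifies positive numbers of equal parity. Let $TX$ be the set of finitely supported functions $X\times X\to Q$, with $Tf$ given by summing over the fibres of $f\times f$. This functor preserves finite sets.

In $Q$, $a+b=0$ implies $a=b=0$. Moreover, if $a+b=c+d$, then some $2\times2$ matrix has row sums $a,b$ and column sums $c,d$. This is trivial if one of the four is $0$, and otherwise holds in the group $\{\ev,\od\}$. These two properties imply that the functor of finitely supported $Q$-valued functions preserves weak pullbacks \cite{GS}. Squaring preserves pullbacks, so $T$ preserves weak pullbacks.

Let $L$ be presented by binary operations $[c]$, for $c\in Q$, and the following axioms. The three elements $[c](a,b)$ partition $\top$, and
\[
[0](\bot,b)=\top,\qquad [c](a\wedge a',b)\wedge[d](a\wedge\neg a',b)\le[c+d](a,b),
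\]
and likewise in the second argument. For a finite set $X$, the homomorphisms $L(2^X)\to2$ are the maps $2^X\times2^X\to Q$ which are additive in each argument, that is, the elements of $TX$. So $L$ is dual to $T$ on finite algebras.

Suppose that $L'$ has a presentation by operations of arity at most $n$. Then $L'A$ is generated, as a lattice, by the images of the maps $L'g$, where $g$ ranges over homomorphisms from the free distributive lattice on $n$ generators to $A$. Dually, for every finite poset $X$, the maps $T'f$ with $f:X\to\{0<1\}^n$ monotone are jointly injective. We construct an $X$ for which they are not.

Let $u,v$ range over $1,\dots,2^n+1$. Put $\delta(u,v)=1$ if $u=v$, and $\delta(u,v)=0$ otherwise. The poset $X$ has minimal points $a_u,c_0,c_1$ and maximal points $d_{uv},d'_{uv}$, with
\[
d_{uv}>a_u,\ c_{\delta(u,v)},\qquad\qquad d'_{uv}>a_v,\ c_{\delta(u,v)} .
\]
For $\epsilon\in\{0,1\}$ let
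\[
E_\epsilon=\{(c_\epsilon,c_\epsilon)\}\cup\{(a_u,a_v),(d_{uv},d'_{uv})\mid\delta(u,v)=\epsilon\}.
\]
These are the two connected components of the subposet $E=E_0\cup E_1$ of $X\times X$. Let $s_\epsilon\in TX$ have support $E$, with value $\od$ at $(c_\epsilon,c_\epsilon)$ and $\ev$ on the rest of $E$.

A coupling of $s_0$ and $s_1$ would be supported on comparable pairs of points of $E$. It would force $s_0$ and $s_1$ to have the same sum over $E_0$, which they do not. So $s_0\ne s_1$ in $T'X$.

Now let $f:X\to\{0<1\}^n$ be monotone. Then $f(a_u)=f(a_v)$ for some $u\ne v$. So the images of $E_0$ and $E_1$ under $f\times f$ meet, and the image $E'$ of $E$ is connected. Both $Tf(s_0)$ and $Tf(s_1)$ have support $E'$ and total sum $\od$. Form the bipartite graph on two copies of $E'$ with an edge $(p,q)$ whenever $p\le q$. It is connected. Label the first copy by $Tf(s_0)$ and the second by $Tf(s_1)$. The number of vertices labelled $\od$ is even, so we can join them in pairs by paths. Give an edge the weight $\od$ if these paths use it an odd number of times, and $\ev$ otherwise. The weights at each vertex sum to its label, so this is a coupling. By symmetry there is a coupling in the other direction too. Hence $T'f(s_0)=T'f(s_1)$ for every $f$, a contradiction.
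\end{proof}

\section{Conclusion and future work}

Positivication preserves completeness, but it does not preserve finite descriptions, either for normal modal logics or for coalgebraic logics of rank 1. For the Lemmon--Scott axioms we have located the boundary exactly. The case of $\GL$ shows that it does not depend on whether the boolean axiom is itself negation-free.

Several questions remain. Our lower bounds cover sound rules, and we do not know whether rules which are merely admissible can give a finite calculus for, say, density. We have not classified combinations of Lemmon--Scott axioms or their polymodal versions. On the coalgebraic side, Theorem \ref{thm:rank1} calls for a condition on $T$, stronger than preservation of weak pullbacks, under which finite presentations do transfer.

\end{document}
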